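\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{partOne}{B\'ezout's Theorem for Galois Groups, Part I}
\newtheorem*{partTwo}{B\'ezout's Theorem for Galois Groups, Part II}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{context}[equation]{B\'ezout Context}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\MA}{\underline A}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
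\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title{A Galois-theoretic equivariant B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonequivariantly, the solutions counted by B\'ezout's theorem have the full
symmetric group as their Galois group. We determine the Galois group for
equations with an arbitrary finite group $G$ of symmetries, whenever the
general system has simple solutions and the degrees are at least $4|G|-1$.
The same result holds for sufficiently positive $G$-bundles over any smooth
projective variety. The Galois group is a normal subgroup of a product of
wreath products, with an abelian quotient that we give by generators and
relations. For the projective space of a representation containing every
irreducible, this quotient is the equivariant ordinary cohomology group, with
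Burnside ring coefficients, one degree below the Euler class. Our upper bound
needs no positivity, and we show that it is attained by the 27 lines on a
symmetric cubic surface.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Take $n$ general homogeneous polynomials in $n+1$ variables, of degrees
$d_1,\dots,d_n$, and regard them as a section of
$F=O(d_1)\oplus\dots\oplus O(d_n)$ over $\PP^n$. There are two classical facts
about their common zeros. B\'ezout's theorem says how many there are: the Euler
class $e(F)\in H^{2n}(\PP^n;\Z)\cong\Z$ is $\Delta=d_1\cdots d_n$. The uniform
position principle says that they cannot be told apart: as the polynomials
travel around loops, the zeros undergo every permutation in the symmetric group
$\Sg_\Delta$. This monodromy group is the Galois group of the problem
\cite{Harris}.

When a finite group $G$ acts, there are good analogues of the first fact.
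For $G=C_2$, Costenoble, Hudson, and Tilson \cite{CHT1,CHT2} calculated $e(F)$
in the ordinary cohomology with extended grading of \cite{CW}; see also
\cite{CH}. With Burnside ring coefficients, this class determines the solutions
as a $C_2$-set. For every finite $G$, Brazelton \cite{Brazelton} proved that the
$G$-set of solutions of an equivariant enumerative problem is conserved.

Much less is known about the second fact. Equivariant Galois groups have been
found, one symmetry group at a time, for the lines on cubic surfaces and the
bitangents to plane quartics \cite{BR,Landi,PT,BLR}. For sparse polynomial
systems, where a finite abelian group acts freely on a torus, Esterov and Lang
\cite{EL} gave a homological criterion for the Galois group to be the expected
wreath product, and found that it can be smaller.

Here we determine the Galois group for every finite $G$, once the degrees are
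large. The answer is tied to the same cohomology theory as the count.

We work in the following setting. Let $G$ act on a smooth projective variety
$X$ with tangent bundle $T$, and let $F$ be a $G$-vector bundle of rank
$\dim X$. The main example is
\begin{equation}\label{eq:main}
   X=\PP(V),\qquad F=\bigoplus_i O(d_i)\otimes U_i,\qquad d_i\geq1,
\end{equation}
where $V$ and the $U_i$ are representations. An invariant section is then a
list of equivariant polynomial maps $V\to U_i$, homogeneous of degrees $d_i$.

A {\em stratum} $S$ is a connected component of the fixed set of a subgroup.
Write $H_S$ for its pointwise stabilizer and $W_S$ for its setwise stabilizer
modulo $H_S$. The representations $T_x$ and $F_x$ of $H_S$ do not depend on
$x\in S$, up to isomorphism. We call $S$ {\em balanced} if they are isomorphic
to each other, and we call $\dim F_x^{H_S}-\dim S$ the {\em excess} of $S$.

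A zero $x$ of an invariant section is {\em simple} if the derivative
$T_x\to F_x$ is an isomorphism. Every stratum through a simple zero is
balanced. If $F$ is ample, then every invariant section vanishes somewhere on
each stratum of excess at most $0$, by B\'ezout's theorem in the case
\eqref{eq:main} and by \cite{BG} in general. So, for ample $F$, the following
assumption is necessary if any section is to have only simple zeros.

\begin{context}\label{context}
$G$ is a finite group acting on a connected smooth complex projective variety
$X$ of dimension $n\geq1$, and $F$ is an algebraic $G$-vector bundle of rank
$n$. Every stratum is either balanced or of positive excess. We write
$\Gamma=H^0(X,F)^G$, and $\Gamma^\circ\subset\Gamma$ for the Zariski open set of
sections with only simple zeros.
\end{context}

Let $Z$ be the zero set of a section in $\Gamma^\circ$, and let $\Gal$ be the
group of permutations of $Z$ induced by loops in $\Gamma^\circ$. It lies in the
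group $\Aut(Z)$ of permutations that commute with $G$ and preserve each
$Z\cap S$. We have
\[
   \Aut(Z)\cong\prod_S W_S\wr\Sg_{m_S}.
\]
Here $S$ runs over the balanced strata, one from each $G$-orbit, and $m_S$ is
the number of $W_S$-orbits of zeros on $S$ with stabilizer exactly $H_S$.
Multiplying together the $m_S$ entries from $W_S$ in each factor gives a
homomorphism
\[
   \delta\colon\Aut(Z)\to B=\bigoplus_S W_S^{\ab}.
\]

In Definition~\ref{def:lambda} we give generators for a subgroup
$\Lambda\subset B$. There is a {\em bifurcation class} $j(S,\rho)$ for each
balanced stratum $S$ and each irreducible summand $\rho$ of its normal
representation, and a {\em link class} $\ell(S)$ for each stratum of excess
one. They are constructed from the representations $T_x$ and $F_x$ and make no
reference to the global sections of $F$.

Recall that $F$ is {\em $k$-jet ample} if $H^0(X,F)$ maps onto
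$\bigoplus_a F/\mathfrak m_{x_a}^{k_a}F$ whenever the points $x_a$ are distinct
and $\sum k_a\leq k+1$. The bundle in \eqref{eq:main} is $k$-jet ample if all
$d_i\geq k$.

\begin{partOne}
In the B\'ezout context, $\delta(\Gal)\subset\Lambda$ whenever $\Gamma^\circ$ is
nonempty. If $F$ is $(4|G|-1)$-jet ample, then $\Gamma^\circ$ is nonempty and
$\delta$ induces an exact sequence
\[
   1\to\Gal\to\Aut(Z)\to B/\Lambda\to0.
\]
\end{partOne}

This is Theorem~\ref{thm:one}. In particular, for large degrees the cokernel in
the case \eqref{eq:main} depends on the $d_i$ only modulo the exponent of $G$.
The subgroup $\Lambda$ need not split along the summands of $B$, so solutions of
different orbit types need not be independent.

Our second result identifies the cokernel. The Euler class lies in the ordinary
cohomology group $H_G^F(X)$, with Burnside ring coefficients, where $F$ also
stands for the grading given by the fibers of $F$. The group we need is the one
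just below it.

\begin{partTwo}
Suppose that \eqref{eq:main} satisfies the B\'ezout context, that all
$d_i\geq4|G|-1$, and that $V$ contains every irreducible representation of $G$.
Then there is an exact sequence
\[
   1\to\Gal\to\Aut(Z)\to H_G^{F-1}(\PP(V))\to0.
\]
\end{partTwo}

This is a case of Theorem~\ref{thm:two}. For the trivial group the last term is
$H^{2n-1}(\PP^n;\Z)=0$, in agreement with uniform position. For $G=C_2$ it is
$0$ or $\Z/2$, and it comes from odd-degree torsion in the cohomology of a
point that plays no part in the calculation of the Euler class. We do not claim
that the bound $4|G|-1$ is optimal, and we do not treat multiple solutions.

Section~\ref{sec:local} constructs the classes that generate $\Lambda$. It uses
general position one stratum at a time, as in equivariant degree theory
\cite{GKW}. Section~\ref{sec:main} proves Part~I; the step producing the kernel
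of $\delta$ follows the method of Harris \cite{Harris}.
Section~\ref{sec:cohomology} proves Part~II and compares it with the cohomology
of $C_2$-projective spaces. Section~\ref{sec:cubic} shows that the upper bound
in Part~I gives exactly the Klein four-group found by Brazelton and Raman
\cite{BR} for symmetric cubic surfaces.

\section{The local classes}\label{sec:local}

\subsection{Strata and cycles}
For a stratum $S$, let $S^\circ$ be the set of its points with stabilizer
exactly $H_S$. It is Zariski open and dense in $S$, hence connected, and $W_S$
acts freely on it. The sets $S^\circ$ partition $X$, and a stratum meeting
$S^\circ$ contains $S$. Conjugation identifies $W_S^{\ab}$ canonically with
$W_{gS}^{\ab}$, so $B$ does not depend on the representatives chosen.

Let $X_0$ be the union of the $S^\circ$ with $S$ balanced. Any stratum meeting
$X_0$ is balanced. Thus $X_0$ is the complement of the union of the unbalanced
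strata, and it is open.

For $x\in X$ with stabilizer $K$, we decompose the $K$-representations at $x$ as
\[
   T_x=T_x^K\oplus N_x,\qquad F_x=F_x^K\oplus F'_x.
\]
A {\em ball around $x$} will mean a neighborhood that is identified,
holomorphically and $K$-equivariantly, with a ball in $T_x$, and that is
disjoint from its translates by elements outside $K$.

The covering $S^\circ\to S^\circ/W_S$ defines a homomorphism
$H_1(S^\circ/W_S)\to W_S^{\ab}$, which sends a loop lifting to a path from $z$
to $wz$ to the class of $w$.

\begin{definition}
A {\em cycle} is a closed oriented 1-manifold $M$ with an orientation-preserving
$G$-action, together with a stabilizer-preserving $G$-map $M\to X_0$ taking each
component into a single $S^\circ$. Its {\em class} $\cl M\in B$ is the image of
the fundamental class of $M/G$ under the homomorphisms above. For a
$G_x$-manifold $M$ of this kind in a ball around $x$, we write $\cl M$ for
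$\cl{G\times_{G_x}M}$.
\end{definition}

The zeros over a loop $\gamma$ in $\Gamma^\circ$ form a cycle $M_\gamma$. Let
$\sigma$ be the monodromy of $\gamma$. Choose representatives $z_a$ for the
$W_S$-orbits in $Z\cap S^\circ$ and write $\sigma z_a=w_az_{\pi(a)}$, so that
the $S$-component of $\delta(\sigma)$ is $\prod w_a$. Each orbit of $\pi$ gives
one circle of $M_\gamma/G$, whose class is the product of the $w_a$ in that
orbit. Hence
\begin{equation}\label{eq:delta}
   \delta(\sigma)=\cl{M_\gamma}.
\end{equation}

The simplest cycles come from lines. Let $K=G_x$, and let $L\subset T_x$ be a
line whose small nonzero points lie in $X_0$. Write $K_L$ and $H_L$ for its
setwise and pointwise stabilizers in $K$. Then $K_L/H_L$ is cyclic, say of order
$m$, and it maps to $W_{S'}$, where $S'$ is the component of $X^{H_L}$ through
$x$. We let
\[
   [L]\in W_{S'}^{\ab}\subset B
\]
be the image of the generator acting on $L$ by $e^{2\pi i/m}$. This is the class
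of the $K$-orbit of a small circle in $L$.

\subsection{Regular zeros}
We will modify smooth invariant sections of an equivariant complex bundle $E$
over a manifold $P$. Here $P$ will be the product of an open subset of $X$ with
a disc, or the unit sphere $\Sph(N)$ of a complex representation of a subgroup,
or the projective space of one. In each case $P$ has strata as above, which are
oriented and have complex normal bundles. Zero sets will always be compact.

At a zero $p$ with stabilizer $H$, the derivative of the section is the sum of a
{\em fixed part} $(T_pP)^H\to E_p^H$ and a {\em normal part} between the
complementary summands. We call $p$ {\em regular} if the fixed part is onto and
the normal part is a complex-linear isomorphism. The section and its
restriction to $P^H$ are then both transverse to zero at $p$, with zero sets of
the same dimension. So all zeros near $p$ lie in the stratum of $p$, and they
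form an oriented manifold.

We use two modifications of a section $s$ along an open stratum with
stabilizer $H$.
\begin{enumerate}
\item[(A)] If the restriction of $s$, a section of $E^H$, is transverse to zero
outside a compact set, then a compactly supported change makes it transverse
everywhere. This is ordinary transversality on the quotient of the stratum by
a free action.
\item[(B)] Without changing $s$ on the stratum, we can replace its normal
derivative along the zero set by any smooth invariant family of $H$-linear maps
that agrees with it outside a compact set. We can also make $s$ agree, near a
given zero, with any $H$-invariant local section that has the same restriction
to the stratum. If the two have the same normal derivative along the zero set,
then that derivative is unchanged.
\end{enumerate}
Both are carried out with an invariant tubular neighborhood and a cutoff
function, on all translates of the stratum at once. They leave $s$ alone near
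the other strata of the same or smaller dimension. We always treat the strata in
order of increasing dimension. Once the zeros on the smaller strata are regular,
so are all nearby zeros, and what remains to be corrected on the next open
stratum lies in a compact set.

\begin{lemma}\label{lem:link}
Let $S$ have excess one, let $x\in S^\circ$, and let $K=H_S$. There is a smooth
$K$-map $f\colon\Sph(N_x)\to F'_x$ with only regular zeros. When the sphere is
shrunk into a ball around $x$, its zero set gives a cycle.
\end{lemma}

\begin{proof}
Let $H$ be the stabilizer of a point of the sphere, let $S'$ be the component of
$X^H$ through $x$, and let $\epsilon$ be the excess of $S'$. Then
\[
   \dim (F'_x)^H=\dim N_x^H+\epsilon-1.
\]
If $S'$ is unbalanced, then $\epsilon\geq1$. The real dimension of $(F'_x)^H$
exceeds that of $\Sph(N_x^H)$, so (A) removes all zeros with stabilizer $H$.

If $S'$ is balanced, then (A) leaves a 1-manifold of zeros. The source and
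target of the normal derivative are isomorphic complex representations of $H$.
The singular maps have real codimension two among the complex-linear $H$-maps
between them, so a general family over a 1-manifold avoids them. Now apply (B).
\end{proof}

\begin{lemma}\label{lem:field}
Let $x\in X_0$, let $K=G_x$, and let $\rho\subset N_x$ be irreducible. There is
a $K$-invariant smooth vector field $\xi$ on $\PP(\rho)$ whose zeros are
regular, with normal derivative the identity. It satisfies
\begin{equation}\label{eq:j}
   \sum_L \ind_L(\xi)\,[L]=\sum_{b\in B}\chi_c(P_b/K)\,b,
\end{equation}
where $L$ runs over representatives of the $K$-orbits of zeros,
$P_b=\{L\in\PP(\rho)\mid [L]=b\}$, and $\chi_c$ is the Euler characteristic with
compact supports.
\end{lemma}

\begin{proof}
On each stratum of $\PP(\rho)$, (A) leaves finitely many zeros, and (B) lets us
prescribe the normal derivative at each of them.

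An invariant vector field is tangent to each stratum $C$. Because the normal
derivatives are the identity, a zero has the same index in $C$ as in
$\PP(\rho)$. By the Poincar\'e--Hopf theorem the indices on $C$ add up to
$\chi(C)$, so by induction those on $C^\circ$ add up to $\chi_c(C^\circ)$.
Counting orbits of zeros gives $\chi_c(C^\circ/W_C)$, since $W_C$ acts freely.
Finally, $[L]$ is constant on $C^\circ$, because $K_L$ and its character on $L$
are.
\end{proof}

\begin{definition}\label{def:lambda}\
\begin{itemize}
\item For a balanced stratum $S$, a point $x\in S^\circ$, and an irreducible
$\rho\subset N_x$, the {\em bifurcation class} $j(S,\rho)\in B$ is the right
side of \eqref{eq:j}.
\item For a stratum $S$ of excess one, the {\em link class} is
$\ell(S)=\cl{f^{-1}(0)}$, with $f$ as in Lemma~\ref{lem:link}.
\item $\Lambda\subset B$ is the subgroup generated by all of these classes.
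\end{itemize}
We say that $j(S,\rho)$ and $\ell(S)$ are {\em attached} to $S$.
\end{definition}

We fix one $f$ for each $G$-orbit of strata of excess one, and transport it to
other points by $G$ and by isomorphisms of representations. Both kinds of class
are read off from elements of the groups $N_K(H)/H$, for $H\subset K=H_S$, and
from the components of the sets $X^H$ that contain $S$. So they do not depend
on $x\in S^\circ$. If $\rho$ is a line, then $j(S,\rho)=[\rho]$.

\begin{remark}
Euler characteristics of strata of $\PP(\rho)/K$ are also the coefficients in
Symonds' form of canonical Brauer induction \cite{Symonds}. Formula
\eqref{eq:j} uses them in the same way, to extend an invariant of
one-dimensional representations to arbitrary ones.
\end{remark}

\section{The equivariant B\'ezout theorem for Galois groups}\label{sec:main}

Every loop in $\Gamma^\circ$ bounds a disc in $\Gamma$. Rather than classify the
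degenerations that occur in an algebraic disc, we will replace it with a smooth
one that has only two kinds of singular point.

Let $D\subset\C$ be a closed disc, let $U\subset X$ be open and invariant, and
let $s=(s_t)_{t\in D}$ be a smooth invariant section of $F$ over $U\times D$. We
call $s$ {\em generic} on a stratum $S$ if the following conditions hold.
\begin{itemize}
\item The restriction of $s$ to $(S^\circ\cap U)\times D$ is transverse to zero
as a section of $F^{H_S}$.
\item If $S$ is balanced, the normal derivative $\alpha$ along the resulting
surface of zeros is complex linear. By Schur's lemma it has one square block for
each isomorphism class of irreducible $\rho\subset N_x$. We require that
$\alpha$ be invertible except at finitely many points, at each of which just one
block is singular, with corank one and with determinant vanishing transversally.
\end{itemize}
A point where the $\rho$-block is singular is a {\em special point of class}
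$j(S,\rho)$. If $S$ has excess one, the zeros on $S^\circ\times D$ are isolated,
and each is a {\em special point of class} $\ell(S)$.

\begin{proposition}\label{prop:boundary}
Suppose that $s$ has compact zero set and that, for $t$ near $\partial D$, the
derivative of $s_t$ at each zero is a complex-linear isomorphism. Let $M$ be
the cycle of zeros over $\partial D$.
\begin{enumerate}
\item $\cl M$ is an integer combination of classes attached to strata $S$ with
$S^\circ\cap U\neq\emptyset$.
\item Suppose that the strata of least dimension among these are the translates
of $S$, and that $s$ is generic on them with a single $G$-orbit of special
points, of class $b$. Then $\cl M$ is $\pm b$ plus a combination of classes
attached to strata of larger dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
The zeros near $\partial D$ are regular, and we leave $s$ unchanged there. We
treat the strata in order of increasing dimension. We will arrange that every
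zero is regular, apart from finitely many special points near which $s$ has a
standard form. Suppose this has been done near all strata smaller than $S$, and
write $K=H_S$.

First we make $s$ generic on $S$. We apply (A). If $S$ is balanced, we then
choose a complex-linear family $\alpha$ that agrees with the normal derivative
outside a compact set, and we apply (B). A general such $\alpha$ is as required,
because the maps with two singular blocks, or with a block of corank at least
two, have real codimension at least four. If $S$ has excess at least two, no
zeros remain on $S^\circ\times D$. In the other cases, every zero on
$S^\circ\times D$ is now regular or special.

Near a special point $(x,t_0)$, use coordinates $(z,v)\in T_x^K\oplus N_x$ on a
ball around $x$, and a complex-linear $K$-trivialization of $F$. Write
$u(z,t)\in F_x^K$ for the value of $s$ at $(z,0,t)$.

Suppose that $S$ has excess one. Extend the chosen map $f$ to $N_x$ by
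$f(rv)=e^{-1/r}f(v)$ for $|v|=1$ and $r>0$, and $f(0)=0$. Use (B) to make
\[
   s(z,v,t)=(u(z,t),f(v))
\]
near the special point. Because $u$ is a local diffeomorphism, the zero set
there is the cone on $f^{-1}(0)\cap\Sph(N_x)$. All its points but the vertex are
regular. Its link has class $\pm\ell(S)$, the sign being that of the Jacobian of
$u$.

Suppose instead that $S$ is balanced and that the $\rho$-block is singular.
Extend $\alpha$ to a neighborhood in $S^\circ\times D$. After complex-linear row
and column operations depending smoothly on $(z,t)$, we may assume that
\[
   N_x=F'_x=\rho\oplus N'',\qquad \alpha=\lambda(z,t)\id_\rho\oplus\id_{N''},
\]
where $(u,\lambda)$ are coordinates on $S^\circ\times D$. Take $\xi$ as in
Lemma~\ref{lem:field} and an invariant Hermitian metric on $\rho$. Since
$T_L\PP(\rho)=\Hom(L,L^\perp)$, we may view $\xi$ as a map
$v\mapsto\xi(v)\in v^\perp$ on $\rho\smallsetminus0$. Use (B) to make
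\[
   s(z,v,v'',t)=\bigl(u,\ \lambda v+e^{-1/|v|}\xi(v),\ v''\bigr),
   \qquad v\in\rho,\ v''\in N'',
\]
near the special point. This section is smooth and has normal derivative
$\alpha$.

Because $v\perp\xi(v)$, the zeros off $S^\circ\times D$ are the points where
$u$, $\lambda$, and $v''$ vanish and $v\neq0$ lies on a line $L$ at which $\xi$
vanishes. Such a point has stabilizer $H_L$, and its normal derivative is a
positive multiple of the identity on the summands coming from $\rho$ and from
$N''$. The derivative of the middle coordinate maps the $\lambda$-direction
complex-linearly onto $L$, kills $L$, and acts on $L^\perp$ as a positive
multiple of the linearization of $\xi$. So these zeros are regular. The
orientation of $L\smallsetminus0$ as a zero set differs from its complex
orientation by $\ind_L(\xi)$ times the sign of the Jacobian of $(u,\lambda)$.
The link of the special point consists of circles in these lines and one small
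circle in $S^\circ\times D$, which has class zero. By Lemma~\ref{lem:field},
the link has class $\pm j(S,\rho)$.

This completes the inductive step. When all strata have been treated, remove
small open cones around the special points from the zero set, equivariantly.
What remains is a compact oriented surface, each of whose components lies in a
single $S^\circ\times D$ with $S$ balanced. Its quotient by $G$ is an oriented
bordism, over $\coprod S^\circ/W_S$, between $M/G$ and the quotients of the
links. So $\cl M$ is the sum of the classes of the links, one for each
$G$-orbit of special points. This proves (1). For (2), the step making $s$
generic on $S$ is not needed, so the special points on $S$ are the given ones.
\end{proof}

Next we find algebraic discs that realize each class. We consider three types
of zero $x\in S^\circ$ of a section $s\in\Gamma$.
\begin{description}
\item[Fold] $S$ is balanced, $\dim S>0$, and the normal derivative is
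invertible. The fixed part has corank one, and the second derivative of $s|_S$
is nonzero as a map from its kernel to its cokernel.
\item[Bifurcation of type $\rho$] $S$ is balanced, the $\rho$-block has corank
one, and the other blocks and the fixed part are invertible.
\item[Link] $S$ has excess one and the fixed part of the derivative is
injective.
\end{description}

\begin{lemma}\label{lem:degenerate}
Let $F$ be $(4|G|-1)$-jet ample. Then $\Gamma^\circ$ is nonempty. For each
stratum $S$ and each type above that applies to it, there is an $s\in\Gamma$
with a zero $x\in S^\circ$ of that type, such that all zeros of $s$ outside $Gx$
are simple.
\end{lemma}

\begin{proof}
Global sections can take arbitrary 1-jets along two orbits, or arbitrary 2-jets
along one. Averaging over $G$, we see that the maps
\begin{equation}\label{eq:jets}
   \Gamma\to(J^1F)_x^{G_x}\oplus(J^1F)_y^{G_y}
   \qquad\text{and}\qquad
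   \Gamma\to(J^2F)_x^{G_x}
\end{equation}
are onto whenever $Gx\neq Gy$. For $x\in S^\circ$ and $H=H_S$ we have
\[
   (J^1F)_x^H\cong F_x^H\oplus\Hom_H(T_x,F_x).
\]
The jets of nonsimple zeros have codimension $\dim S+1$ in this space if $S$ is
balanced. Otherwise they have codimension $\dim F_x^H\geq\dim S+1$.

It follows that the pairs $(x,s)$ with $x$ a nonsimple zero of $s$ form a
variety of dimension at most $\dim\Gamma-1$, so $\Gamma^\circ$ is nonempty. In
the same way, the triples $(x,y,s)$ with $x$ and $y$ nonsimple zeros in
different orbits form a variety of dimension at most $\dim\Gamma-2$. On the
other hand, for each $x\in S^\circ$, each applicable type defines a nonempty
locally closed subset of $\Gamma$ of codimension $\dim S+1$. The pairs $(x,s)$
of that type therefore form a set of dimension $\dim\Gamma-1$, and they do not
all come from triples.
\end{proof}

\begin{theorem}[B\'ezout's Theorem for Galois Groups, Part I]\label{thm:one}
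Let $X$ and $F$ be as in the B\'ezout context~\ref{context}. If $\Gamma^\circ$
is nonempty, then $\delta(\Gal)\subset\Lambda$. If $F$ is $(4|G|-1)$-jet ample,
then $\Gamma^\circ$ is nonempty, $\delta$ is onto, and
$\Gal=\delta^{-1}(\Lambda)$.
\end{theorem}

\begin{proof}
A smooth loop in $\Gamma^\circ$ extends to a smooth map $D\to\Gamma$. The first
claim thus follows from \eqref{eq:delta} and
Proposition~\ref{prop:boundary}(1), with $U=X$. Assume from now on that $F$ is
$(4|G|-1)$-jet ample.

Let $s$ and $x$ be as in Lemma~\ref{lem:degenerate}. The zero $x$ is isolated,
since every point of a positive-dimensional zero set is nonsimple. Put
$s_t=s+ts'$ for a general $s'\in\Gamma^\circ$. Then $s_t\in\Gamma^\circ$ for all
but finitely many $t$. Choose a small ball $U_x$ around $x$ whose closure
contains no other zero of $s$, and let $U=G\cdot U_x$. Choose a disc $D$ about
$0$ so small that no $s_t$ vanishes on $\partial U$ and that
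$s_t\in\Gamma^\circ$ for $t\neq0$. The zeros outside $U$ form a trivial covering
of $D$. So the monodromy $\sigma$ around $\partial D$ moves only zeros in $U$,
and $\delta(\sigma)$ is the class of the cycle of zeros in $U\times\partial D$.
We carry $\sigma$ to the base point along a path in the connected space
$\Gamma^\circ$.

We first show that $\ker\delta\subset\Gal$. A balanced stratum of dimension zero
has $W_S=1$ and contributes a trivial factor to $\Aut(Z)$. So let $S$ be
balanced with $\dim S>0$. For $z,z'\in Z\cap S^\circ$ in different orbits, let
$\tau_{z,z'}$ exchange $gz$ with $gz'$ for every $g\in G$ and fix all other
zeros. If $x$ is a fold, it is a double zero of both $s$ and $s|_S$, and $s'(x)$
is not in the image of the derivative. For small $t\neq0$, the section $s_t$
then has exactly two zeros in $U_x$. They lie on $S^\circ$ and are exchanged by
$\sigma$. They belong to different orbits, because $G_x$ fixes both and all
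other elements move $U_x$ off itself. Thus $m_S\geq2$ and $\Gal$ contains some
$\tau_{z,z'}$. In particular, $\delta$ is onto.

By \eqref{eq:jets}, the variety
\[
   \{(z,z',s)\in S^\circ\times S^\circ\times\Gamma\mid
      Gz\neq Gz',\ s(z)=s(z')=0\}
\]
is a vector bundle over an irreducible base. Its part over $\Gamma^\circ$ is
Zariski open, hence connected. So $\Gal$ is transitive on such pairs $(z,z')$,
and it contains every $\tau_{z,z'}$.

These elements generate the kernel of $W_S\wr\Sg_{m_S}\to W_S^{\ab}$. Indeed, if
the $z_a$ are orbit representatives, the $\tau_{z_a,z_b}$ generate $\Sg_{m_S}$.
The products $\tau_{z_a,wz_b}\tau_{z_a,z_b}$ give the elements of $W_S^{m_S}$
with mutually inverse entries in two places. From these we get
\[
   (w,w^{-1})(w',w'^{-1})((ww')^{-1},ww')=(1,w^{-1}w'^{-1}ww'),
\]
and so every tuple whose product lies in the commutator subgroup. This proves
that $\ker\delta\subset\Gal$.

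It remains to show that each class attached to a stratum $S$ lies in
$\delta(\Gal)$. We use descending induction on $\dim S$. By
Proposition~\ref{prop:boundary}(2), it is enough to find a family $s_t$ as
above that is generic on $S$ and has $(x,0)$ as its only special point in
$U_x\times D$, with the given class. All the strata meeting $U_x$ contain $S$,
so the hypothesis on dimensions holds. We may shrink $U_x$, and then $D$, as
needed.

For $\ell(S)$, take $x$ of link type. The general $s'(x)\in F_x^{H_S}$ is not in
the image of $T_xS$, so $(x,0)$ is a transverse isolated zero on $S\times D$.

For $j(S,\rho)$, take $x$ to be a bifurcation of type $\rho$. Then $s_t|_S$ has
a unique zero $x(t)$ near $x$, which is transverse. The determinant of the
$\rho$-block of $s_t$ at $x(t)$ is holomorphic in $t$, and its derivative at
$t=0$ is linear in $s'$. By \eqref{eq:jets}, this linear form is nonzero on some
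$s'$ with $s'(x)=0$. So it is nonzero for general $s'$, and $(x,0)$ is the
special point we need.
\end{proof}

\begin{remark}
Twisting $F$ by a large power of an ample $G$-line bundle, with exponent
divisible by $|G|$, makes it jet ample without changing any $F_x$. So
Theorem~\ref{thm:one} shows that $\Lambda$ never depends on the choice of the
maps $f$.

Proposition~\ref{prop:boundary} also applies to loops of smooth invariant
sections whose derivatives at their zeros are complex-linear isomorphisms. In
the jet ample case, therefore, every permutation of $Z$ realized by such a loop
is realized by a loop of algebraic sections.
\end{remark}

The most familiar case is that of invariant forms. Call an element of
$PGL(V)$ a reflection if it fixes a hyperplane of $\PP(V)$ pointwise.

\begin{corollary}
Let $G\subset GL(V)$ be finite, with $\dim V=n+1$, and let $\bar G$ be its image
in $PGL(V)$. Take $n$ general invariant forms whose degrees $d_i$ are multiples
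of $|G|$ and at least $4|G|$. Their common zeros make up
$m=d_1\cdots d_n/|\bar G|$ free $\bar G$-orbits, and
\[
   \Gal=\ker\bigl(\bar G\wr\Sg_m\to(\bar G/\bar R)^{\ab}\bigr),
\]
where $\bar R\subset\bar G$ is generated by the reflections.
\end{corollary}

\begin{proof}
Every $F_x$ is a trivial representation. So $\PP(V)$ is the only balanced
stratum, and the excess of a stratum is its codimension. For a fixed
hyperplane, $N_x$ is a line and $F'_x=0$. The link class is then $[N_x]$, the
class of a generator of the group of reflections in that hyperplane.
\end{proof}

\begin{remark}\label{rem:quaternion}
The Galois group can be a proper subgroup of $\Aut(Z)$ even when some solutions
are fixed by all of $G$. Let $G=Q_8$, with two-dimensional irreducible $\rho$.
Take $V=\rho\oplus\C^4$ and $F=O(d)\otimes(\rho\oplus\C^3)$, where $d\geq32$ is
divisible by $4$. The balanced strata are $\PP(V)$ and $\PP(\C^4)$, and the
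others have excess at least two. So $B=Q_8^{\ab}$, and $\Lambda$ is generated by
$j(\PP(\C^4),\rho)$. There are three orbits of lines in $\rho$ with $[L]\neq0$,
one for each nonzero element of $B$, and these elements add up to zero. Hence
$\Gal$ has index four in $\Aut(Z)$.
\end{remark}

\section{Comparison with ordinary cohomology}\label{sec:cohomology}

We now use the ordinary cohomology of \cite{CW}, graded on $RO(\Pi X)$, with
coefficients in the Burnside ring Mackey functor $\MA$. For a $G$-spectrum $Y$,
write $h_k(Y)=\pi_k^G(H\MA\wedge Y)$. For a $G$-space $O$ over $X$, write
$O^{F-T}$ for the Thom spectrum of the pullback of $F-T$. We need four standard
facts, which apply equally to subgroups of $G$.

\begin{enumerate}
\item[(i)] The Thom isomorphism \cite[Chapter~3]{CW} and Atiyah duality
\cite[Chapter~III]{LMS} give
$H_G^{F-k}(X)\cong\tilde H_G^{-k}(X^{-F})\cong h_k(X^{F-T})$.

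\item[(ii)] Suppose that, at each point $o\in O$, the fibers of $T$ and $F$ are
isomorphic complex representations of $G_o$. The space of such isomorphisms is
connected, so $T$ and $F$ define canonically isomorphic representations of
$\Pi O$. The Thom isomorphism then identifies $h_k(O^{F-T})$ with the Bredon
homology group $H_k^G(O;\MA)$. This identification is natural in $O$. It agrees
with the one induced by a complex isomorphism $T\cong F$ over $O$, when there is
one.

\item[(iii)] As a covariant functor on orbits, $\MA$ sends $G/K$ to the sum over
conjugacy classes $(H)$ of the groups $\Z[(G/K)^H/N_G(H)]$. Comparing cellular
chains gives
\[
   H_k^G(O;\MA)\cong\bigoplus_{(H)}H_k(O^H/N_G(H);\Z).
\]

\item[(iv)] Let $O\subset X$ be open and invariant, and let $P$ be a compact
manifold with trivial action. An invariant section of $F$ over $O\times P$ with
compact zero set has a Pontryagin--Thom map $\Sigma^\infty P_+\to O^{F-T}$. If
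the zeros over $\partial P$ lie in a smaller open set, we get a map of pairs.
Taking geometric $H$-fixed points gives the same construction for the section of
$F^H$ over $O^H\times P$.
\end{enumerate}

Suppose in (iv) that $P$ is a circle, that $O\subset X_0$, and that the sections
are holomorphic with simple zeros, which form a cycle $M$. The
Pontryagin--Thom map is then the transfer for the covering $M\to P$, followed by
the map $\Sigma^\infty M_+\simeq M^{F-T}\to O^{F-T}$ given by the derivative.
Under (ii) and (iii), it therefore sends the fundamental class of $P$ to that of
$M/G$.

\begin{theorem}[B\'ezout's Theorem for Galois Groups, Part II]\label{thm:two}
Let $X$ and $F$ be as in the B\'ezout context~\ref{context}, with $F$
$(4|G|-1)$-jet ample. Suppose that
\begin{enumerate}
\item[(a)] $H_1(S;\Z)=0$ for every balanced stratum $S$, and
\item[(b)] each $T_x$ contains every nontrivial irreducible representation of
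$G_x$.
\end{enumerate}
Then $B/\Lambda\cong H_G^{F-1}(X)$, so there is an exact sequence
\[
   1\to\Gal\to\Aut(Z)\to H_G^{F-1}(X)\to0.
\]
Conditions {\rm(a)} and {\rm(b)} hold for $X=\PP(V)$ if $V$ contains every
irreducible representation of $G$.
\end{theorem}

\begin{proof}
For the last sentence, the strata of $\PP(V)$ are projective spaces. If $G_x$
acts on the line $x$ by the character $\chi$, then
$T_x\oplus\C\cong V\otimes\chi^{-1}$, which contains every irreducible
representation of $G_x$.

Condition (b) implies that each component $S$ of $X^H$ has $H_S=H$. Indeed, for
$x\in S^\circ$ we have $T_x^H=T_xS=T_x^{G_x}$, while a proper subgroup of $G_x$
fixes a nonzero vector in some nontrivial irreducible. Writing $S_0=S\cap X_0$,
which is connected if $S$ is balanced and empty otherwise, we get from (ii) and
(iii) that
\[
   h_1(X_0^{F-T})\cong\bigoplus_S H_1(S_0/W_S).
\]
The sum is over the same strata as in the definition of $B$. Let $I$ be the sum
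of the images of the groups $H_1(S_0)$ in it.

Let $R_S\subset W_S$ be generated by the elements with a fixed point in $S_0$,
and let $R\subset B$ be the sum of the images of the $R_S$. Armstrong's theorem
\cite{Armstrong} says that, for a discontinuous action on a simply connected
locally compact metric space, the fundamental group of the orbit space is the
acting group modulo the subgroup generated by elements with fixed points.
Applied to the universal cover of $S_0$, it gives an exact sequence
$\pi_1(S_0)\to\pi_1(S_0/W_S)\to W_S/R_S\to1$. Hence
\begin{equation}\label{eq:armstrong}
   h_1(X_0^{F-T})/I\cong B/R,
\end{equation}
and this takes the fundamental class of $M/G$ to $\cl M$ for every cycle $M$.

We next check that $R\subset\Lambda$. Let $w\in W_S$ have order $m>1$ and fix a
point $x\in S_0$. Let $K\subset G_x$ be the preimage of the subgroup generated
by $w$, and let $S'\subset S$ be the component of $X^K$ through $x$. Then $S'$
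is balanced and $H_{S'}=K$. By (b), its normal representation contains the
character $\rho$ of $K/H_S$ with $\rho(w)=e^{2\pi i/m}$. The class
$j(S',\rho)=[\rho]$ is the class of $w$, as required.

Now let $Q$ be the cofiber of $X_0^{F-T}\to X^{F-T}$, and consider the exact
sequence
\begin{equation}\label{eq:les}
   h_2(Q)\xrightarrow{\partial}h_1(X_0^{F-T})\to h_1(X^{F-T})\to h_1(Q).
\end{equation}
The geometric fixed points $\Phi^HQ$ are a wedge, over the components $S$ of
$X^H$, of relative Thom spectra of $F^H-T^H$ over $(S,S_0)$. If $S$ is balanced,
this virtual bundle has rank zero, and $S\smallsetminus S_0$ has real
codimension at least two. If $S$ has excess $\epsilon\geq1$, then $S_0$ is empty
and the bottom homology is $\Z$, in degree $2\epsilon$. Also, $\Phi^HH\MA$ is
connective with $\pi_0=\Z$. So, for $Y=H\MA\wedge Q$, the spectrum $\Phi^HY$ is
1-connected and
\begin{equation}\label{eq:phi}
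   \pi_2\Phi^HY\cong\bigoplus_{S\text{ balanced}}H_2(S,S_0)\ \oplus
      \bigoplus_{S\text{ of excess }1}\Z.
\end{equation}
By the isotropy separation sequence and induction on $H$, we have $\pi_k^HY=0$
for $k\leq1$, and $\pi_2^HY\to\pi_2\Phi^HY$ is onto, with kernel generated by
transfers from proper subgroups. In particular, $h_1(Q)=0$. Moreover, if for
each $H$ we choose elements of $\pi_2^HY$ whose images generate \eqref{eq:phi},
then their transfers generate $h_2(Q)$. We choose them as follows.

Let $S$ be balanced and $H=H_S$. Fact (ii) applies to $S$ as an $H$-space with
trivial action, so the homology of the pair $(S^{F-T},S_0^{F-T})$ in degree two
is $A(H)\otimes H_2(S,S_0)$. The elements $1\otimes c$ generate it modulo proper
transfers, so they map onto the summand $H_2(S,S_0)$ of \eqref{eq:phi}. The
boundary of the transfer of $1\otimes c$ is the image of
$\partial c\in H_1(S_0)$. By (a), these boundaries generate exactly $I$.

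Let $S$ have excess one and $H=H_S$. Take the family $s_t$ over $U_x\times D$
used for $\ell(S)$ in the proof of Theorem~\ref{thm:one}. By (iv), it defines an
element of $\pi_2^HY$. The family has a single transverse zero on
$(S\cap U_x)\times D$, so this element maps to a generator of the summand $\Z$
belonging to $S$. The boundary of its transfer is given by the cycle $M$ of
zeros in $U\times\partial D$, and $\cl M\in\Lambda$ by
Proposition~\ref{prop:boundary}.

So the image of $\partial$ contains $I$ and, under \eqref{eq:armstrong}, maps
into $\Lambda/R$. Conversely, by Theorem~\ref{thm:one}, every element of
$\Lambda$ is $\cl{M_\gamma}$ for some loop $\gamma$ in $\Gamma^\circ$. Since
$\gamma$ bounds a disc in $\Gamma$, fact (iv) shows that the class of
$M_\gamma/G$ is in the image of $\partial$. Thus \eqref{eq:les} gives
$h_1(X^{F-T})\cong B/\Lambda$. The theorem follows from (i) and
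Theorem~\ref{thm:one}.
\end{proof}

Remark~\ref{rem:quaternion} shows that the inclusion $R\subset\Lambda$ can fail
without (b).

We now return to the situation of \cite{CHT2}. Let $G=C_2$ and
$X=\PP(\C^{p+q\sigma})$ with $p,q\geq1$, and let $F$ be a sum of $n=p+q-1$ line
bundles. Let $n_0$ and $n_1$ be the ranks of $F^{C_2}$ over $\PP(\C^p)$ and
$\PP(\C^{q\sigma})$. These two strata have excesses
\[
   \epsilon_0=n_0-p+1\qquad\text{and}\qquad\epsilon_1=n_1-q+1.
\]
For $C_2$, a stratum of excess zero is balanced. So our context says that
$\epsilon_0,\epsilon_1\geq0$, which is the B\'ezout context of \cite{CHT2} in
dimension zero. The $C_2$-degrees $(\Delta,\Delta_0,\Delta_1)$ of that paper
count all the solutions and those on each of the two fixed components.

\begin{corollary}
Suppose that $\epsilon_0,\epsilon_1\geq0$ and that the summands of $F$ have
degrees at least $7$. Let $m=(\Delta-\Delta_0-\Delta_1)/2$ and
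$\epsilon=\min\{\epsilon_0,\epsilon_1\}$. Then
\[
   \Gal=
   \begin{cases}
      (C_2\wr\Sg_m)\times\Sg_{\Delta_0}\times\Sg_{\Delta_1}
         &\text{if $\epsilon\leq1$}\\
      \text{the Weyl group of type $D_m$}
         &\text{if $\epsilon\geq2$.}
   \end{cases}
\]
\end{corollary}

\begin{proof}
Here $B=\Z/2$, generated by the class $[L]$ of any line in the normal
representation at a fixed point. A fixed component of excess zero has $[L]$ as
its bifurcation class. For one of excess one, we may take $f$ to be a linear
surjection, so $[L]$ is its link class. If $\epsilon\geq2$, then $\Lambda=0$ and
there are no fixed solutions, so $\Gal$ is the kernel of
$\delta\colon C_2\wr\Sg_m\to\Z/2$.
\end{proof}

\begin{remark}
The basis used in \cite{CHT2} gives an independent check of
Theorem~\ref{thm:two}. In the notation of that paper, $e(F)$ has the same
grading as $\tau(\iota^{-2\epsilon})P_n$, where $P_n$ is the top basis element.
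One degree lower, only $P_n$ can contribute, with a coefficient in grading
$(2\epsilon-1)-2\epsilon\sigma$. The cohomology of a point in that grading is
$\Z/2$ if $\epsilon\geq2$ and is $0$ if $\epsilon\leq1$.
\end{remark}

\section{Comparison with symmetric cubic surfaces}\label{sec:cubic}

The upper bound in Theorem~\ref{thm:one} can be sharp even when $F$ is far from
jet ample. Let $G=\Sg_4$ permute the coordinates of $V=\C^4$. Let $X$ be the
Grassmannian of planes $E\subset V$, so that $T_E=\Hom(E,V/E)$, and let
$F_E=\mathrm{Sym}^3E^\vee$. An invariant section is a symmetric cubic form, and
its zeros are the lines on the corresponding surface.

Write $t=(12)$, $t'=(34)$, $d=tt'$, and $r=(1324)$, so that $r^2=d$. Let
$D_8=\langle t,r\rangle$ be the centralizer of $d$, and let $V_\pm$ be the
eigenspaces of $d$. Decomposing $V$ under each subgroup gives the following
types of proper strata. In particular, the B\'ezout context holds.

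\begin{center}
\begin{tabular}{lll}
$H_S$ & $S$ & excess\\ \hline
$\langle t\rangle$ & $S_t=\{E\ni e_1-e_2\}\cong\PP^2$ & balanced\\
$\langle t\rangle$ & $\{E\subset V^t\}\cong\PP^2$ & $2$\\
$\langle d\rangle$ & $S_d=\PP(V_+)\times\PP(V_-)$ & balanced\\
$C_3$ & copies of $\PP^1$ & $1$\\
$\langle t,t'\rangle$ & $S_t\cap S_d\cong\PP^1$ & $1$\\
$\langle r\rangle$ & four points of $S_d$ & $1$\\
$\Sg_3$ & the irreducible plane & $1$\\
$\Sg_3$ & the plane $V^{\Sg_3}$ & $4$\\
$D_8$ & $V_-$ & balanced\\
$D_8$ & $V_+$ & $2$
\end{tabular}
\end{center}

By \cite[Theorem~1.2]{Brazelton}, the 27 lines on a smooth symmetric cubic form
three orbits, with stabilizers $\langle t\rangle$, $\langle d\rangle$, and
$D_8$. Hence
\[
   \Aut(Z)=W_{S_t}\times W_{S_d}
      =\langle t,t'\rangle/\langle t\rangle\times D_8/\langle d\rangle
      \cong(\Z/2)^3,
\]
and $B=\Sg_4^{\ab}\oplus W_{S_t}\oplus W_{S_d}$. Let $\psi\colon B\to\Z/2$ be
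zero on $\Sg_4^{\ab}$, be nonzero on $W_{S_t}$, and have kernel
$\langle r\rangle/\langle d\rangle$ on $W_{S_d}$.

\begin{proposition}
The homomorphism $\psi$ vanishes on $\Lambda$. So the Galois group of the lines
on symmetric cubic surfaces is contained in the Klein four-group
$\ker(\psi\delta)$.
\end{proposition}

\begin{proof}
The classes attached to $S_t$, to $S_d$, and to the strata with group $C_3$ lie
in $\Sg_4^{\ab}$. So does the link class for $\Sg_3$, because $\langle t\rangle$
is its own normalizer in $\Sg_3$. The link classes for $\langle r\rangle$ lie in
$\Sg_4^{\ab}\oplus\langle r\rangle/\langle d\rangle$. Two classes remain.

On $S_t\cap S_d$, let $\alpha$ and $\beta$ be the characters of
$\langle t,t'\rangle$ with kernels $\langle t'\rangle$ and $\langle t\rangle$.
Then $N=\alpha\oplus\beta\oplus\alpha\beta$ and $F'=\alpha\oplus\alpha$, so we
may take $f(a,b,c)=(a,bc)$. Its zeros lie on the $b$-axis and the $c$-axis,
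whose classes are $t'\in W_{S_t}$ and $t\in W_{S_d}$. Since $\psi$ is nonzero on
both, it vanishes on their sum.

At $V_-$ the normal representation is two copies of the reflection
representation $\rho$ of $D_8$. A line $L\subset\rho$ has $[L]\in\Sg_4^{\ab}$
unless it is one of the four mirrors. These form two orbits, and each orbit
contributes the class of $d$ to \eqref{eq:j}. For the mirror of $t$, this is the
nonzero element of $W_{S_t}$. For the mirror of $d'=(13)(24)$, it is the class
of $d$ in $W_{S_{d'}}$, which is not the class of a 4-cycle. Again $\psi$ is
nonzero on both terms and vanishes on their sum.
\end{proof}

Brazelton and Raman \cite{BR} proved that this Galois group is a Klein
four-group, so the bound is attained. The argument above uses neither $W(E_6)$
nor the incidences among the lines. The relation between the two orbits of
twelve lines is forced by the representations $T_E$ and $F_E$.

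\end{document}
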